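\documentclass[letterpaper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{How disordered is a small-world network?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that the critical Ising model on a
small-world network is strongly self-averaging. We prove this for a
ring with a fixed number of random links per site, and obtain the exact
amplitudes and the limit law of the sample to sample fluctuations. They
amount to a non-Gaussian shift of the temperature, of order $1/N$,
caused by the short cycles. The same holds on random regular graphs. If
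the links are added independently, we prove that self-averaging is
lost.
\end{abstract}

\maketitle

\section{Self-averaging}

An observable $X$ of a system with quenched disorder changes from one
sample to the next. Let $\av{\cdot}$ be the average over samples of $N$
sites, $V_X$ the corresponding variance, and $R_X=V_X/\av{X}^2$. One
calls $X$ self-averaging if $R_X\to0$, and {\it strongly}
self-averaging if $R_X$ decays as $1/N$.

Near a critical point, each sample has its own pseudo-critical inverse
temperature $\hat\beta$. In the scaling theory of Aharony and Harris
\cite{AH} and of Wiseman and Domany \cite{WD}, the spread of $\hat\beta$
is compared with the width $N^{-1/\bar\nu}$ of the critical region,
which gives
\begin{equation}\label{scaling}
R_X\sim N^{2/\bar\nu}\,V_{\hat\beta}.
\end{equation}
For relevant disorder the spread and the width are expected to be
comparable. Then $R_X$ stays of order one.

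\section{Small-world network}

Random long-range links turn a ring into a small-world network
\cite{WS}, and give the Ising model on it a mean-field transition with
$\bar\nu=2$ \cite{BW,Hong,Niko}. Roy and Bhattacharjee \cite{RB}
simulated a ring with exactly two such links per site (the ``canonical''
ensemble). At the critical point they found $R_X\sim1/N$ for the
magnetization and the susceptibility. They also reported
$V_{\hat\beta}\sim1/N$, which together with the first finding conflicts
with Eq.~(\ref{scaling}). Smaller simulations indicated self-averaging
even with a fluctuating number of links (the ``grand canonical''
ensemble).

The closest later results concern random graphs without the ring. For
random regular graphs, Can \cite{Can} found the annealed law of the
critical magnetization, and Kulkarni and Dhar \cite{KD} compared
mean-field scaling functions with simulations. Prodromidis and Sly
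\cite{PS} proved that the quenched law at the critical point has a
deterministic limit on random regular graphs and a random limit on
Erd\H{o}s--R\'enyi graphs. Their theorem for regular graphs says that
the sample to sample fluctuations vanish, but does not give their size.
The $1/N$ correction to the {\it mean} free energy was expressed as a sum
over cycles in Ref.~\cite{Luci}, by non-rigorous methods. The effect of
degree fluctuations on self-averaging in annealed networks was studied
in Ref.~\cite{Lee}.

Here we determine the order, the amplitude and the law of the critical
fluctuations, for both small-world networks and random regular graphs.
We confirm the main claim of Ref.~\cite{RB}. Its other two findings above
do not persist at large $N$.

Several of our tools are known: the Gaussian representation of random
pairings \cite{Bachas}, the control of moments by matrix norms
\cite{GSV}, small subgraph conditioning \cite{RW,Janson}, and its use for
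random holomorphic functions \cite{CWZ} (see also \cite{BCG}). We add two
steps. First, after the magnetization is pinned, the normalized partition
function has bounded moments of any given order in an $N$-independent
complex neighbourhood of the critical point. Second, this upper bound
implies a lower bound on the partition function, which is what a quenched
variance requires.

\section{The Ising model on a small-world network}

Fix an integer $r\ge1$, and let $N\to\infty$ with $rN$ even. The
canonical ensemble is the uniform distribution over all ways of adding
links to a ring of $N$ sites so that each site receives $r$ of them, with
no self-links and no double bonds. The model of Ref.~\cite{RB} is $r=2$.
The spins are $s_i=\pm1$ and
\[
H=-\sum_{\rm bonds}s_is_j ,
\]
where the sum includes the ring bonds and the links. Thermal averages are
denoted by $\langle\cdot\rangle$. We write
\[
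d=r+2,\qquad b=r+1,\qquad \theta=\tanh\beta,\qquad
\theta_c=\tanh\beta_c=1/b .
\]
Thus $\beta_c$ is the Bethe critical point \cite{DM}; for $r=2$,
$T_c=2/\ln2$. The critical region is $\beta=\beta_c+tN^{-1/2}$ with $t$
fixed. With $m=N^{-1}\sum_is_i$, the scaled magnetization, the scaled
susceptibility and the specific heat per site are
\[
X_m=N^{1/4}\langle|m|\rangle,\qquad
X_\chi=N^{1/2}\langle m^2\rangle,\qquad
X_C=\beta^2N^{-1}\big(\langle H^2\rangle-\langle H\rangle^2\big).
\]
Let $\langle\cdot\rangle_t$ and $\Var_t$ refer to the probability density
on the real line proportional to
\begin{equation}\label{landau}
\exp\Big(\frac{rt}{2}u^2-au^4\Big),\qquad a=\frac{rb}{12d^2},
\end{equation}
and define the scaling functions
\[
Q_m=\langle|u|\rangle_t,\qquad Q_\chi=\langle u^2\rangle_t,\qquad
Q_C=\beta_c^2\Big(\frac d2(1-\theta_c^2)+\frac{r^2}{4}\Var_tu^2\Big).
\]
We show below that $Q_C$ has a unique global maximum, at a point $t_*$.
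Fix any $t_0>|t_*|$. The pseudo-critical point $\hat\beta$ of a sample is
the (smallest) $\beta$ that maximizes $X_C$ in the window $|t|\le t_0$.

Let $N_k$ be the number of cycles of length $k$ in the network. As we
shall see, these numbers converge in law to independent Poisson variables
$\zeta_k$ with means
\begin{equation}\label{lambda}
\lambda_k=\frac{b^k+(-1)^k-1}{2k}.
\end{equation}
All the fluctuations are expressed through one random variable,
\begin{equation}\label{W}
W=\sum_{k\ge3}\frac{k\,(\zeta_k-\lambda_k)}{b^k+1},\qquad
V_W=\sum_{k\ge3}\frac{k^2\lambda_k}{(b^k+1)^2}.
\end{equation}
Its third cumulant is positive, so it is not Gaussian.

\begin{theorem}\label{main}
In the canonical ensemble, for every real $t$ and $X=X_m,X_\chi,X_C$, we
have $\av{X}\to Q_X(t)$, and
\begin{equation}\label{limit}
\sqrt N\,\big(X-\av{X}\big)\longrightarrow-\frac2d\,Q_X'(t)\,W,
\qquad
N\big(\hat\beta-\av{\hat\beta}\big)\longrightarrow\frac2d\,W .
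\end{equation}
The convergence is in law, jointly with $N_k\to\zeta_k$ for $k\ge3$, and
all moments converge. In particular,
\begin{equation}\label{amp}
NR_X\to\frac{4V_W}{d^2}\Big(\frac{Q_X'(t)}{Q_X(t)}\Big)^2,\qquad
N^2V_{\hat\beta}\to\frac{4V_W}{d^2}.
\end{equation}
The same holds for the uniform simple $d$-regular graph, $d\ge3$, with
$r=d-2$ and with Eq.~(\ref{lambda}) replaced by $\lambda_k=b^k/2k$.
\end{theorem}

The derivatives $Q_m'$ and $Q_\chi'$ are covariances of increasing
functions of $|u|$, so they are positive. Hence $R_m$ and $R_\chi$ are of
order exactly $1/N$ for every $t$. At $t=0$ their amplitudes are
\[
\frac{12r}{b}\,V_W
\left(\frac{\Gamma(\frac{j+3}4)}{\Gamma(\frac{j+1}4)}
-\frac{\Gamma(\frac34)}{\Gamma(\frac14)}\right)^2 ,
\]
with $j=1$ for $m$ and $j=2$ for $\chi$. For $r=2$ the series
(\ref{W}) gives $V_W\approx0.089$, so that asymptotically
\[
R_m\approx0.036/N,\qquad R_\chi\approx0.11/N,\qquad
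V_{\hat\beta}\approx0.022/N^2 .
\]

In the grand canonical ensemble, each pair of sites that are not ring
neighbours is linked independently with probability
$1-e^{-p/N}\simeq p/N$. Let
\[
\chi_0(\theta)=\frac{1+\theta}{1-\theta}
\]
be the susceptibility of the chain. The critical point is given by
$p\,\theta\chi_0(\theta)=1$ \cite{Niko}.

\begin{theorem}\label{gc}
In the grand canonical ensemble, for every $p>0$ and at
$p\,\theta\chi_0(\theta)=1$, we have $\liminf_NR_m>0$ and
$\liminf_NR_\chi>0$.
\end{theorem}

\section{Details for the canonical ensemble}

Below, $c$ and $C$ are positive constants that do not depend on $N$ or on
the sample. Give each site $r$ half-links and pair all of them uniformly
at random. We write $[\cdot]_0$ for the average over pairings. The
canonical ensemble is obtained by conditioning on $N_1=N_2=0$.

Fix $\kappa>0$. For $z=(x,\beta)$, define the partition function with the
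magnetization pinned near $x$, and its normalized version:
\begin{equation}\label{pin}
Z(z)=2^{-N}\sum_s e^{-\kappa N(m-x)^2/2}
\prod_{\rm bonds}(1+\theta s_is_j),\qquad
Y(z)=\frac{Z(z)}{[Z(z)]_0}.
\end{equation}
Both are even in $x$. Integration over $x$ removes the pinning:
\begin{equation}\label{one}
\sqrt{\frac{\kappa N}{2\pi}}\int Z(x,\beta)\,dx
=2^{-N}\sum_s\prod_{\rm bonds}(1+\theta s_is_j)\ \ge\ 1
\qquad(\beta\ge0).
\end{equation}
The inequality holds because the high temperature expansion starts with
$1$ and has non-negative terms. Up to normalization, $Z(x,\beta)$ is the
thermal density of $m$ plus an independent centred Gaussian of variance
$1/(\kappa N)$.

\subsection{Moments near the critical point}

Let $z_c=(0,\beta_c)$.

\begin{lemma}\label{mom}
For each $n\ge1$ there is a complex neighbourhood of $z_c$ in which,
uniformly,
\begin{equation}\label{moments}
\Big[\prod_{\alpha=1}^nZ(z_\alpha)\Big]_0
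=\big(A_n(z_1,\dots,z_n)+o(1)\big)\,e^{N\sum_\alpha\Phi(z_\alpha)} .
\end{equation}
Here $A_n$ is holomorphic and nonzero. The function $\Phi$ is holomorphic
and independent of $n$, and
\begin{equation}\label{Phi}
\Phi(x,\beta)=\frac r2(\beta-\beta_c)x^2-ax^4
+O\big(|x|^2(|x|^2+|\beta-\beta_c|)^2\big).
\end{equation}
For real $z$ near $z_c$,
$[Y(z)^2]_0\to\exp\sum_{k\ge1}\lambda_k\omega^{2k}$, where
$\omega=\omega(z)$ is holomorphic and
\begin{equation}\label{omega}
\omega(x,\beta_c)=\theta_c\Big(1-\frac rd\,x^2+O(x^4)\Big).
\end{equation}
\end{lemma}

\pf {\it Step 1: an exact integral.} Consider functions of
$\sigma\in\{\pm1\}^n$, with norms taken in the uniform probability
measure. For $S\subset\{1,\dots,n\}$ put
$\sigma_S=\prod_{\alpha\in S}\sigma^\alpha$ and
$\theta_S=\prod_{\alpha\in S}\theta_\alpha$. The replicated bond weight
\[
B(\sigma,\sigma')=\prod_\alpha(1+\theta_\alpha\sigma^\alpha\sigma'^\alpha)
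=\sum_S\theta_S\sigma_S\sigma'_S
\]
is the kernel of the operator $T$ defined by $T\sigma_S=\theta_S\sigma_S$.
Let $g=\sum_Sg_S\sigma_S$ and $\phi=T^{1/2}g$. If the $g_S$ are
independent standard Gaussians, $\phi$ has covariance $B$. By Wick's
theorem, the pairing average of $\prod_{\rm links}B(\sigma_i,\sigma_j)$
equals the Gaussian average of $\prod_i\phi(\sigma_i)^r/(rN-1)!!$. This
is homogeneous in $g$, so the radial integral is a Gamma function.

For each $g$ on the unit sphere and each replica, insert
\[
e^{-\kappa N(m-x)^2/2}=\sqrt{\frac N{2\pi\kappa}}\int dy\,
e^{Nh^2/2\kappa+Nh(m-x)},\qquad h=iy+\eta ,
\]
which is valid for any real $\eta$. We choose
$\eta_\alpha=-\varepsilon g_\emptyset g_{\{\alpha\}}$, with a small
$\varepsilon>0$. The spin sum around the ring is now a trace:
\begin{gather}
\Big[\prod_\alpha Z(z_\alpha)\Big]_0
=c_N\int_{\|g\|_2=1}\!\!dg\int_{\mathbb R^n}\!dy\;
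e^{N\sum_\alpha(h_\alpha^2/2\kappa-h_\alpha x_\alpha)}\,\Tr K^N,
\label{rep}\\
K=T^{1/2}\phi^re^{h\cdot\sigma}T^{1/2},\qquad
c_N=\frac{1+o(1)}2\Big(\frac{rN}{2\pi}\Big)^{(2^n-1)/2}
\Big(\frac N{2\pi\kappa}\Big)^{n/2}.\nonumber
\end{gather}
Here $\phi^re^{h\cdot\sigma}$ acts by multiplication. The integrand is
even in $g$, because $rN$ is even.

{\it Step 2: the global maximum.} In this step all $z_\alpha=z_c$.
Bonami's inequality \cite{Bonami} states that
$\|T^{1/2}f\|_d\le\|f\|_2$ when $\theta=1/(d-1)$, which is exactly our
critical value.

We need the inequality to be strict for non-constant real $g$. Take $n=1$
first. If $g$ takes both signs, then $|\phi|<T^{1/2}|g|$ and we are done.
Otherwise we may assume $g\ge0$, and then $\phi^b$ is a positive multiple
of $f=1+v\sigma$ with $0<|v|<1$. Put $q=d/b=1+\theta_c$. The even
binomial coefficients of $q\in(1,2)$ are positive, so
\[
\|T^{1/2}f\|_2^q=(1+\theta_cv^2)^{q/2}<1+\tfrac12q\theta_cv^2\le\|f\|_q^q .
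\]
Hence $\|\phi\|_d^d=(T^{1/2}\phi^b,g)<\|\phi\|_d^b\|g\|_2$, as required.
For general $n$, choose a coordinate on which $g$ depends. Apply Bonami's
inequality in the other coordinates, exchange the two norms by
Minkowski's inequality, and apply the strict inequality in the chosen
coordinate. H\"older's inequality now gives
\[
|(f_1,T^{1/2}|\phi|^rT^{1/2}f_2)|
\le\|T^{1/2}f_1\|_d\,\|\phi\|_d^r\,\|T^{1/2}f_2\|_d ,
\]
and therefore, on the unit sphere,
\begin{equation}\label{strict}
\big\|T^{1/2}|\phi|^rT^{1/2}\big\|\le1,
\quad\text{with equality only for } g=\pm1 .
\end{equation}

Near $g=1$, $h=0$, the matrix $K$ has a simple dominant eigenvalue
$\Lambda$. Use $g_\perp=(g_S)_{S\ne\emptyset}$ as coordinates on the
sphere, and define
\[
\Psi(g_\perp,h)=\sum_\alpha\Big(\frac{h_\alpha^2}{2\kappa}
-h_\alpha x_\alpha\Big)+\ln\Lambda .
\]
We recall a formula of second order perturbation theory. Let $P$ be a
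positive reversible stochastic matrix with stationary law $\pi$. The
logarithm of the top eigenvalue of $Pe^V$ is
\begin{equation}\label{pert}
\pi(V)+\tfrac12\sum_j\chi_0(\omega_j)V_j^2+O(|V|^3),
\end{equation}
where $V_j$ are the coefficients of $V$ along the non-constant
orthonormal eigenfunctions of $P$, and $\omega_j$ are their eigenvalues.
With $P=T$ and $V=r\ln\phi+h\cdot\sigma$, this gives, up to cubic terms,
\begin{equation}\label{quad}
\Psi=\sum_\alpha\Big(\frac{\kappa^{-1}+\chi_0(\theta_c)}2h_\alpha^2
+r\sqrt{\theta_c}\,\chi_0(\theta_c)\,g_{\{\alpha\}}h_\alpha\Big)
-\frac r2\sum_{S\ne\emptyset}\chi_0(\theta_S)(1-b\theta_S)g_S^2 .
\end{equation}
The coefficient of $g_S^2$ is negative for $|S|\ge2$ and vanishes for
$|S|=1$. The shift $\eta$ takes care of the latter directions. Indeed,
Eq.~(\ref{strict}) gives $\Psi(g_\perp,0)\le0$, so
$\Psi(g_\perp,0)\le\varepsilon\Psi(g_\perp,0)$. Using Eq.~(\ref{quad})
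for this term and for $\Psi(g_\perp,\eta)-\Psi(g_\perp,0)$, we get
\[
\Psi(g_\perp,\eta)\le
\varepsilon|g_\perp|^2\big(-c+C|g_\perp|+C\varepsilon\big),
\]
with $c,C$ independent of $\varepsilon$. For all small $\varepsilon$,
this is at most $-c\varepsilon|g_\perp|^2/2$ in a fixed neighbourhood of
$g=1$. Outside such neighbourhoods of $\pm1$, the inequality
(\ref{strict}) is uniformly strict, and it survives the shift if
$\varepsilon$ is small. Fix such an $\varepsilon$. Since $T^{1/2}$ has a
positive kernel,
$\|K\|\le\|T^{1/2}|\phi|^re^{\eta\cdot\sigma}T^{1/2}\|$. Thus, on the
whole domain of integration,
\begin{equation}\label{global}
\big|e^{\sum_\alpha h_\alpha^2/2\kappa}\big|\,\|K\|\le e^{-c|w|^2},
\qquad w=(g_\perp,y).
\end{equation}

{\it Step 3: the saddle point.} Fix a small ball around $w=0$, and let
the $z_\alpha$ vary in a sufficiently small complex neighbourhood of
$z_c$. Outside the ball, the integrand of Eq.~(\ref{rep}) is at most
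$2^ne^{-cN(1+|y|^2)}$. This follows from Eq.~(\ref{global}) by
continuity, since $K$ is periodic in $y$. Inside the ball the integrand is
$e^{N\Psi}+O(e^{-cN})$.

By Eqs.~(\ref{quad}) and (\ref{global}), at $z_c$ the point $w=0$ is a
critical point of $\Psi$, and the Hessian has negative definite real
part. The implicit function theorem gives a unique nearby critical point
$w_*$, holomorphic in the $z_\alpha$. Deform the contour by
$w\mapsto w+\varphi(w)w_*$, where $\varphi$ is a smooth cutoff supported
in the ball and equal to one near the origin. Where $\varphi=1$ we have
${\rm Re}\,\Psi(w+w_*)\le{\rm Re}\,\Psi(w_*)-c|w|^2$, and elsewhere
${\rm Re}\,\Psi\le-c$. Shrinking the neighbourhood of $z_c$ makes
$|\Psi(w_*)|$ smaller than all these exponential rates. Laplace's method
then shows that Eq.~(\ref{rep}) equals $(A_n+o(1))e^{N\Psi(w_*)}$,
uniformly, with
\begin{equation}\label{An}
A_n=r^{(2^n-1)/2}\kappa^{-n/2}\,g_\emptyset^{-1}
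\det(-\Psi'')^{-1/2}\Big|_{w=w_*}.
\end{equation}
The factor $g_\emptyset^{-1}$ is the surface element of the sphere.

{\it Step 4: factorization.} If $Kg=\Lambda g$, first order perturbation
theory gives $\nabla_g\Lambda=rKg=r\Lambda g$, which is normal to the
sphere. Sufficient conditions for a critical point are therefore
\begin{equation}\label{saddle}
T(\phi^be^{h\cdot\sigma})=\Lambda\phi,\qquad
x_\alpha=\frac{h_\alpha}\kappa+\pi(\sigma^\alpha),\qquad
\pi=\frac{\phi^de^{h\cdot\sigma}}{2^n\Lambda},
\end{equation}
where $\pi(\sigma^\alpha)$ is the mean of $\sigma^\alpha$ under $\pi$.
For $n=1$ they are solved by $\phi\propto1+\theta v\sigma$, with
\begin{equation}\label{bethe}
h=\artanh v-b\artanh(\theta v),\qquad
x=\frac h\kappa+\frac{(1+\theta)v}{1+\theta v^2}.
\end{equation}
Since $\partial x/\partial v=1+\theta_c$ at $z_c$, this determines $v$ as
a holomorphic function of $z$. Let $\Phi(z)$ be the corresponding value
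of $\Psi$. A tensor product of one-replica solutions solves
Eq.~(\ref{saddle}) for $n$ replicas, so by uniqueness it is $w_*$. Hence
$\Psi(w_*)=\sum_\alpha\Phi(z_\alpha)$, which proves Eq.~(\ref{moments}).

We have $\Phi(0,\beta)=0$ and $\partial_x\Phi=-h$. Expanding
Eq.~(\ref{bethe}),
\[
h=(1-b\theta)v+\tfrac13(1-b\theta^3)v^3+\dots
=-r(\beta-\beta_c)x+4ax^3+\dots ,
\]
which gives Eq.~(\ref{Phi}).

{\it Step 5: the second moment.} Let $z$ be real. At the one-replica
saddle point, $K/\Lambda$ is similar to the reversible stochastic matrix
\begin{equation}\label{P}
P(\sigma,\sigma')=\frac{B(\sigma,\sigma')}{\phi(\sigma)\phi(\sigma')}
\,\pi_{\sigma'}
=\frac{(1+\theta\sigma\sigma')(1+v\sigma')}{2(1+\theta v\sigma)},
\end{equation}
where $\pi_{\sigma'}$ is the probability of $\sigma'$ under $\pi$. Its
second eigenvalue is $\omega=\theta(1-v^2)/(1-\theta^2v^2)$, and
Eq.~(\ref{omega}) follows.

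Let $g'$ be a unit vector orthogonal to $g$, so that
$Kg'=\Lambda\omega g'$. Then $\xi=(T^{1/2}g')/\phi$ satisfies
$P\xi=\omega\xi$, $\pi(\xi)=0$ and $\pi(\xi^2)=\omega$. The combination
(\ref{An}) can be evaluated in any coordinates. We use $-ih$ and
orthonormal coordinates tangent to the sphere at the saddle point. For
two replicas, let $e_1,e_2,e_{12}$ be the coordinates along
$g'\otimes g$, $g\otimes g'$, $g'\otimes g'$. We apply Eq.~(\ref{pert})
to $P\otimes P$ and
\[
V=r\ln\big(\sqrt{1-|e|^2}+e_1\xi_1+e_2\xi_2+e_{12}\xi_1\xi_2\big)
+\delta h\cdot\sigma .
\]
The quadratic part of $\Psi$ splits into two copies of the one-replica
form and the term $-\frac r2\chi_0(\omega^2)(1-b\omega^2)e_{12}^2$. Hence
\[
\frac{A_2(z,z)}{A_1(z)^2}
=\Big(\frac{1-\omega^2}{(1+\omega^2)(1-b\omega^2)}\Big)^{1/2}
=\exp\sum_{k\ge1}\lambda_k\omega^{2k}.
\]
\done

Fix a large even integer $M$. Apply Lemma \ref{mom} with $M/2$ replicas
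at $z$ and $M/2$ at $\bar z$. The exponential factors cancel, so
$[|Y(z)|^M]_0$ is bounded near $z_c$. By the mean value inequality for
holomorphic functions, for all sufficiently small $\rho>0$,
\begin{equation}\label{L}
L=1+\sup_{|x|,\,|\beta-\beta_c|\le2\rho}|Y(x,\beta)|
\qquad\text{satisfies}\qquad [L^M]_0\le C .
\end{equation}
For $|x|,|\beta-\beta_c|\le\rho$, Cauchy's estimates give
\begin{equation}\label{taylor}
Y(x,\beta)=Y_0+Y_1(\beta-\beta_c)+Y_2x^2
+O\big(L(|x|^4+|\beta-\beta_c|^2)\big),\qquad |Y_j|\le CL .
\end{equation}
The fluctuations will be governed by $\Xi=Y_2/Y_0$.

\subsection{Short cycles}

\begin{lemma}\label{cyc}
The probability that $N_1=N_2=0$ has a positive limit. Conditionally on
this event, $\Xi$ converges in law to $-(r/d)W$ plus a constant, jointly
with $N_k\to\zeta_k$ for $k\ge3$.
\end{lemma}

\pf Write $(N_k)_j$ for a falling factorial. We claim that, for real $z$
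near $z_c$ and any finitely many $j_k$,
\begin{equation}\label{fact}
\Big[\prod_k(N_k)_{j_k}\Big]_0\to\prod_k\lambda_k^{j_k},\qquad
\Big[Y(z)\prod_k(N_k)_{j_k}\Big]_0\to
\prod_k\big(\lambda_k(1+\omega^k)\big)^{j_k}.
\end{equation}
Each left side is a sum over families of distinct possible cycles. The
union of a family consists of $\ell$ links and of some arcs of the ring,
where an arc may be a single site. The links are all present with
probability $(1+o(1))(rN)^{-\ell}$.

Every arc carries at least two link ends, so there are at most $\ell$
arcs. If there are exactly $\ell$, the cycles are disjoint. Hence only
$o(N^\ell)$ families overlap or have two arcs within distance $\sqrt N$
of each other. Call the other families separated.

A rooted oriented $k$-cycle determines a word of $k$ letters, ``ring'' or
``link'', with at least one link. An arc and its two half-links can be
placed in $Nr(r-1)$ ways if the arc is a single site, and in $2Nr^2$ ways
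otherwise. The limiting mean number of $k$-cycles is therefore
\[
\frac1{2k}\left\{\Tr\begin{pmatrix}1&r\\2&r-1\end{pmatrix}^{k}-1\right\}
=\lambda_k ,
\]
since the matrix has eigenvalues $b$ and $-1$. The count factorizes
asymptotically over the cycles of a separated family. This proves the
first limit.

For the second, repeat Step 1 with $n=1$ and the $\ell$ links prescribed.
Each prescribed link replaces a factor $\phi(\sigma_i)\phi(\sigma_j)$ by
$B(\sigma_i,\sigma_j)$, and the radial integral changes by a factor
$(1+o(1))(rN)^{-\ell}$. At most $2\ell$ transfer matrices are modified.
So the bounds outside the ball in Step 3 still hold, and inside it
$e^{N\Psi}$ is multiplied by a holomorphic amplitude bounded uniformly in
$N$ and in the family. By Eq.~(\ref{P}), the contribution of the family
to the second average is
\[
(rN)^{-\ell}\Big(\sum_{\sigma_1,\dots,\sigma_N}
\prod_iP(\sigma_i,\sigma_{i+1})
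\prod_{(ij)\ {\rm prescribed}}\frac{P(\sigma_i,\sigma_j)}{\pi_{\sigma_j}}
+o(1)\Big).
\]
The bracket is bounded, so again only separated families matter. For
these, the arcs become independent stationary pieces of the reversible
chain $P$. Each $k$-cycle then contributes $\Tr P^k=1+\omega^k$. This
proves Eq.~(\ref{fact}).

The first limit in Eq.~(\ref{fact}) gives the joint Poisson limit of all
the $N_k$, $k\ge1$. In particular $N_1=N_2=0$ has limiting probability
$e^{-\lambda_1-\lambda_2}$. We now use the small subgraph conditioning
theorem \cite{Janson}. It states that if $Y\ge0$ has mean one, satisfies
Eq.~(\ref{fact}), and has
$[Y^2]_0\to\exp\sum_k\lambda_k\omega^{2k}<\infty$, then
\begin{equation}\label{Yinf}
Y\longrightarrow Y_\infty
=\exp\sum_{k\ge1}\big\{\zeta_k\ln(1+\omega^k)-\lambda_k\omega^k\big\}
\end{equation}
in law, jointly with the cycle counts. (For $r=1$ there are no
self-links, and the index $k=1$ is omitted.) By Lemma \ref{mom} it
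applies at each real $z$ near $z_c$.

Almost surely $\zeta_k-\lambda_k=O(kb^{k/2})$, so $Y_\infty$ is
holomorphic for $|\omega|<b^{-1/2}$. By Eq.~(\ref{L}) and Montel's
theorem, the random holomorphic functions $Y(\cdot,\beta_c)$ are tight.
Any subsequential limit, taken jointly with the cycle counts, equals
$Y_\infty$ at all small rational $x$, and hence identically. Derivatives
therefore converge as well. By Eq.~(\ref{omega}),
\[
\Xi\longrightarrow\tfrac12\,\partial_x^2\ln Y_\infty\big|_{z_c}
=-\frac rd\sum_{k\ge1}k\Big(\frac{\zeta_k}{b^k+1}
-\frac{\lambda_k}{b^k}\Big).
\]
When $\zeta_1=\zeta_2=0$, this differs from $-(r/d)W$ by a convergent
deterministic series. \done

\subsection{A lower bound on the partition function}

Thermal averages are ratios, so we must control the samples in which the
denominator is small. We first dispose of large $x$. Let
\[
\Delta=\int_{|x|>\rho}(1+x^2)Z(x,\beta_c)\,dx .
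\]
Repeat Step 1 with $n=1$, without pinning, and with a real field factor
$e^{Nhm}$. The mean partition function at $\beta_c$ is at most
$C\sqrt N\max_g\|K\|^N$. By Eq.~(\ref{strict}), the maximizing $g$ tends
to $\pm1$ as $h\to0$. There, Eqs.~(\ref{strict}) and (\ref{quad}) give
$\ln\|K\|\le C|h|(|g_\perp|+|h|)=o(|h|)$. Chernoff's bound, with a small
fixed $h$, shows that the configurations with $|m|>\rho/2$ have
exponentially small mean weight. The other configurations have mean
weight $O(\sqrt N)$, and their pinning factor is exponentially small for
$|x|>\rho$. Thus $[\Delta]_0\le e^{-2c_0N}$ for some $c_0>0$ and all
large $N$.

By Markov's inequality, the event
\[
\mathcal G=\{L\le N^{1/10},\ \Delta\le e^{-c_0N}\}
\]
fails with probability $O(N^{-M/10})$. By Lemma \ref{cyc}, this bound and
Eq.~(\ref{L}) also hold in the canonical ensemble. For real $x$ and
complex $\beta$ near $\beta_c$ we have
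$|Z(x,\beta)|\le e^{CN|\beta-\beta_c|}Z(x,\beta_c)$. So there is a
$\delta_0>0$ such that, on $\mathcal G$, the region $|x|>\rho$
contributes $O(e^{-cN})$ whenever $|\beta-\beta_c|\le\delta_0$.

\begin{lemma}\label{low}
For large $N$, on $\mathcal G$, we have $Y_0\ge c/L$. In particular $\Xi$
and $Y_1/Y_0$ are $O(L^2)$.
\end{lemma}

\pf Take $\beta=\beta_c-\delta$ with $N^{-1/2}\le\delta\le\delta_0$. If
$\rho$ and $\delta_0$ are small, Lemma \ref{mom} gives
$[Z(x,\beta)]_0\le Ce^{-cN\delta x^2}$ for real $|x|\le\rho$. By
Eqs.~(\ref{one}) and (\ref{taylor}),
\[
\frac12\le C\sqrt N\int e^{-cN\delta x^2}
\big(Y_0+L(\delta+x^2)\big)dx
\le C'\delta^{-1/2}(Y_0+L\delta),
\]
where we used $1/(N\delta)\le\delta$. This holds for all $\delta$ in the
stated range at once. We may therefore choose $\delta=c_1/L^2$ with a
small constant $c_1$, which is in the range on $\mathcal G$. It follows
that $Y_0\ge(\sqrt{c_1}/2C'-c_1)/L$. \done

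\subsection{Fluctuations of the observables}

We now prove the first limit in Eq.~(\ref{limit}). Let $t$ range over a
complex neighbourhood of a bounded real interval, thin enough that the
integral of (\ref{landau}) stays away from zero. For
$\beta=\beta_c+tN^{-1/2}$, define
\[
I_f=\int f(u)\,Z(N^{-1/4}u,\beta)\,du,\qquad
J_f=\int_{|u|\le\rho N^{1/4}}f(u)\,[Z(N^{-1/4}u,\beta)]_0\,du .
\]
By Lemma \ref{mom}, the weight in $J_f$ is bounded in modulus by
$Ce^{Cu^2-cu^4}$, and it converges to $A_1(z_c)$ times the function
(\ref{landau}). So $J_f$ converges uniformly in $t$ for every $f$ of
polynomial growth. On $\mathcal G$, for $f=1,|u|,u^2$,
Eq.~(\ref{taylor}) gives
\[
I_f=(Y_0+N^{-1/2}tY_1)J_f+N^{-1/2}Y_2J_{u^2f}+O(L/N).
\]
Divide by $Y_0$, and use Lemma \ref{low} and $L^2\le N^{1/5}$. We obtain
\begin{align}
\frac{I_f}{I_1}&=\frac{J_f}{J_1}+\frac{\Xi}{\sqrt N}
\Big(\frac{J_{u^2f}}{J_1}-\frac{J_fJ_{u^2}}{J_1^2}\Big)+O(L^4/N),
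\label{ratio}\\
\ln\frac{I_1}{Y_0J_1}&=\frac1{\sqrt N}
\Big(t\,\frac{Y_1}{Y_0}+\Xi\,\frac{J_{u^2}}{J_1}\Big)+O(L^4/N).
\label{log}
\end{align}
Both may be differentiated in $t$, by Cauchy's estimates. The bracket in
Eq.~(\ref{ratio}) tends to $(2/r)\,\partial_t\langle f\rangle_t$.
Moreover, exactly,
\[
X_\chi=\frac{I_{u^2}}{I_1}-\frac1{\kappa\sqrt N},\qquad
X_C=\beta^2\Big(\frac d2(1-\theta^2)+\partial_t^2\ln I_1\Big).
\]
The term containing $Y_1$ is linear in $t$ and drops out of $X_C$. For
$X=X_\chi$ and $X_C$ we conclude that, on $\mathcal G$,
\begin{equation}\label{master}
X=Q_{X,N}(t)+\frac{2\,\Xi}{r\sqrt N}\big(Q_X'(t)+o(1)\big)+O(L^4/N).
\end{equation}
The function $Q_{X,N}$ and the $o(1)$ are deterministic, and
$Q_{X,N}\to Q_X$ together with its derivatives.

To treat the $j$th moment, take $M=20j$. Every sample has $|X|\le CN$, so
the complement of $\mathcal G$ contributes $O(N^{3j/2-2j})=o(1)$ to the
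$j$th moment of $\sqrt N(X-Q_{X,N})$. On $\mathcal G$, Eq.~(\ref{L})
makes the remainder negligible in $j$th mean, and it makes $|\Xi|^j$
uniformly integrable. Subtracting the mean and using Lemma \ref{cyc}
proves the assertions for $X_\chi$ and $X_C$.

The same argument proves the assertion for $I_{|u|}/I_1$, with scaling
function $Q_m$. It remains to remove the Gaussian smoothing. Let $G$ be a
centred Gaussian with variance $s^2=1/(\kappa\sqrt N)$ and density
$\gamma$. For real $y$,
\[
0\le{\rm E}|y+G|-|y|=2\,{\rm E}(G-|y|)_+\le2s^2\gamma(y).
\]
Put $y=N^{1/4}m$ and take the thermal average:
\[
0\le\sqrt N\Big(\frac{I_{|u|}}{I_1}-X_m\Big)
\le\frac2\kappa\,\frac{Z(0,\beta)}{I_1}.
\]
Uniformly on $\mathcal G$, the last ratio tends to the reciprocal of the
integral of (\ref{landau}). Neither this number nor the limit
(\ref{limit}) depends on $\kappa$. Letting $\kappa\to\infty$ after
$N\to\infty$ proves the assertion for $X_m$, in law and in all moments.

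\subsection{The pseudo-critical temperature}

We first show that $Q_C$ has a unique, non-degenerate global maximum. The
variable $y=\sqrt{2a}\,u^2$ has density proportional to
$y^{-1/2}e^{\tau y-y^2/2}$ on $y>0$, where $\tau$ is a positive multiple
of $t$. Let $\mu(\tau)$ be its mean and $D=\mu'$ its variance. Then $Q_C$
is an increasing affine function of $D$. Integration by parts gives
$D=\frac12+\tau\mu-\mu^2$, and two differentiations give
\[
D''=2D(1-D)-(2\mu-\tau)D' .
\]
The function $2\mu-\tau$ is positive for $\tau\le0$. At a first zero its
derivative would be $2D-1=2\mu^2>0$, which is impossible. So it is always
positive, and
\[
\big(\tfrac12D'^2+\tfrac23D^3-D^2\big)'=-(2\mu-\tau)D'^2\le0 .
\]
Now $D\to0$ as $\tau\to-\infty$, while Laplace's method gives
$D=1+1/(2\tau^2)+O(\tau^{-4})$ as $\tau\to\infty$. So $D$ attains a
maximum larger than one, and there $D''=2D(1-D)<0$. If there were two
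maximizers, the last display would force $D'=0$ between them,
contradicting $D''<0$.

It follows that, for large $N$, $Q_{C,N}$ has a unique maximizer $t_N$ in
$[-t_0,t_0]$, and $t_N\to t_*$. On $\mathcal G$, Eq.~(\ref{master}) shows
that $X_C-Q_{C,N}$ and its first three derivatives are
$O(L^2/\sqrt N)=o(1)$. Hence $X_C$ also has a unique maximizer $\hat t$,
and $\hat t-t_N=O(L^2/\sqrt N)$. Expanding the equation
$X_C'(\hat t)=0$ around $t_N$ gives
\[
\hat t-t_N=-\frac{2\,\Xi}{r\sqrt N}\,(1+o(1))+O(L^4/N).
\]
Since $\hat\beta=\beta_c+\hat tN^{-1/2}$, and $|\hat t|\le t_0$ in every
sample, the second limit in Eq.~(\ref{limit}) follows as before.

\subsection{Removing the ring}

For the random regular graph, each site has $d$ half-links and there is
no ring. In Eq.~(\ref{rep}), $\Tr K^N$ is replaced by $\Lambda^N$, where
now $\Lambda=2^{-n}\sum_\sigma\phi^de^{h\cdot\sigma}$. In the radial
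factors, and hence in Eq.~(\ref{An}), $r$ is replaced by $d$. The strict
inequality $\|\phi\|_d<1$ replaces Eq.~(\ref{strict}). The quadratic form
(\ref{quad}) becomes
\[
\sum_\alpha\Big(\frac{\kappa^{-1}+1}2h_\alpha^2
+d\sqrt{\theta_c}\,g_{\{\alpha\}}h_\alpha\Big)
-\frac d2\sum_{S\ne\emptyset}(1-b\theta_S)g_S^2 ,
\]
which has the same signs, so Steps 2 and 3 apply. Equations
(\ref{saddle}) are unchanged, and so are $\Phi$, $P$ and $\omega$. In
Step 5 the extra term is $-\frac d2(1-b\omega^2)e_{12}^2$, so that
$A_2/A_1^2=(1-b\omega^2)^{-1/2}$.

In Lemma \ref{cyc}, every arc is a single site with $Nd(d-1)$ placements,
and at the saddle point the spins are independent with law $\pi$. This
gives Eq.~(\ref{fact}) with $\lambda_k=b^k/2k$, which matches the second
moment just found. The rest of the argument is the same. This completes
the proof of Theorem \ref{main}. \done

\section{Details for the grand canonical ensemble}

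We show that $X_m$ is of order one at the critical point, but becomes
small when $p$ is lowered by a large multiple of $N^{-1/2}$. A single
sample cannot reliably distinguish these two values of $p$. The last
observation is the idea behind the bound of Chayes, Chayes, Fisher and
Spencer \cite{CCFS}. As in Ref.~\cite{PS}, we take the second moment with
the magnetization constrained.

\medskip\noindent{\it Proof of Theorem \ref{gc}.} Add to the ring a
Poisson number of links, with mean $pN/2$, whose end points are
independent and uniform. In this section $[\cdot]_0$ is the average over
this multigraph. Erasing self-links and repeated bonds gives the grand
canonical ensemble. The number $E$ of erased links has bounded mean, and
erasing them changes the thermal average of a non-negative function by a
factor between $e^{-2\beta E}$ and $e^{2\beta E}$.

{\it Lower bound.} Use Eq.~(\ref{pin}) with
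$\kappa=p\theta=1/\chi_0(\theta)$. The link weights average to
$e^{\kappa Nm^2/2}$, so
\[
[Z(x,\beta)]_0=e^{-\kappa Nx^2/2}\,\Tr(Te^{h\sigma})^N,\qquad h=\kappa x .
\]
Both eigenvalues of $Te^{h\sigma}$ are positive. The larger one,
$e^{\psi(h)}$, satisfies
$\psi'=\chi_0\sinh h/(1+\chi_0^2\sinh^2h)^{1/2}$. Therefore
$\psi\le\chi_0\ln\cosh h$ and $\psi=\chi_0h^2/2+O(h^4)$. It follows that
\begin{equation}\label{first}
\int[Z]_0\,dx\le CN^{-1/4},\qquad
[Z]_0\ge c\quad\text{for }|x|\le2N^{-1/4}.
\end{equation}

With two replicas, the links produce the additional factor
$e^{\kappa_2Nq^2/2}$, where $\kappa_2=p\theta^2$ and
$q=N^{-1}\sum_i\sigma_i^1\sigma_i^2$. Linearizing this factor,
\begin{equation}\label{second}
\frac{[Z^2]_0}{[Z]_0^2}\le C\sqrt N\int dy\,
e^{N(\psi_2(y,h)-y^2/2\kappa_2)} .
\end{equation}
Here $\psi_2+2\psi(h)$ is the logarithm of the top eigenvalue of the
two-replica matrix $Te^{h(\sigma^1+\sigma^2)+y\sigma^1\sigma^2}$. We have
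$\psi_2(0,h)=0$ and $\partial_y\psi_2(0,h)=\psi'(h)^2=O(h^2)$. At $h=0$
the product $\sigma^1\sigma^2$ is an Ising chain with parameter
$\theta^2$, so $\psi_2(y,0)\le\chi_0(\theta^2)y^2/2$.

Since $\kappa_2\chi_0(\theta^2)<\kappa\chi_0(\theta)=1$, we can fix
$\chi_1$ with $\chi_0(\theta^2)<\chi_1<1/\kappa_2$. For small $h$ and all
real $y$,
\[
\psi_2(y,h)\le Ch^2|y|+\chi_1y^2/2 .
\]
For small $|y|$ this is Taylor's theorem. For large $|y|$ it follows from
$\psi_2\le|y|$. On the remaining compact set it follows by continuity in
$h$. Thus the ratio (\ref{second}) is bounded for $|x|\le2N^{-1/4}$.

Apply the Paley--Zygmund inequality to the integral of $Z$ over
$[N^{-1/4},2N^{-1/4}]$, and Markov's inequality to its integral over the
whole line, using Eq.~(\ref{first}). With probability bounded below, the
first integral is at least a fixed fraction of the second. The Gaussian
smoothing has width $O(N^{-1/2})$, so $X_m\ge c$ on this event. Since $E$
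has bounded mean, the same holds after erasure, with smaller constants.
Also $X_\chi\ge X_m^2$. Hence, for large $N$,
\begin{equation}\label{lower}
\av{X}\ge c_2>0\qquad\text{for }X=X_m,\ X_\chi .
\end{equation}

{\it Upper bound at a nearby density.} Keep $\beta$ fixed, and let
$p'=p(1-A/\sqrt N)$ with $A>0$. Fisher's inequality \cite{Fisher} bounds
$\langle s_is_j\rangle$ by the sum of $\theta^{\rm length}$ over the
self-avoiding walks from $i$ to $j$. A walk that uses $k$ links has $k+1$
stretches along the ring, possibly empty. On average, each stretch
contributes a factor of at most $\chi_0(\theta)$ and each link a factor
of at most $p'\theta$. At density $p'$, therefore,
\begin{equation}\label{upper}
\av{X_m}^2\le\av{X_\chi}\le\frac{\chi_0(\theta)}{\sqrt N}
\sum_{k\ge0}\big(p'\theta\chi_0(\theta)\big)^k=\frac{\chi_0(\theta)}A .
\end{equation}

{\it Comparison.} The likelihood ratio of the multigraph at $p'$ to that
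at $p$ depends only on the Poisson number of links. Its second moment is
$e^{pA^2/2}$. Suppose that $R_X\to0$ at density $p$ along a subsequence.
By Eq.~(\ref{lower}), the probability that $X<c_2/2$ then tends to zero.
By the Cauchy--Schwarz inequality, it also tends to zero at density $p'$,
for every fixed $A$. This contradicts Eq.~(\ref{upper}) when $A$ is
large. \done

\section{Discussion}

Theorem \ref{main} says that, to leading order in the fluctuations, a
canonical sample at inverse temperature $\beta$ behaves as the ensemble
average does at $\beta-2W/(dN)$. An excess of short cycles lowers the
transition temperature. Eliminating $V_W$ from Eq.~(\ref{amp}) gives
\[
R_X=\big(Q_X'/Q_X\big)^2\,N\,V_{\hat\beta}+o(1/N),
\]
which is Eq.~(\ref{scaling}) with $\bar\nu=2$ and with its exact
prefactor. Strong self-averaging is thus consistent with that relation.
What fails is the assumption that $\hat\beta$ spreads over the whole
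critical region: its spread is of order $1/N$, while the region has width
$N^{-1/2}$.

In particular, the law $V_{\hat\beta}\sim1/N$, inferred in
Ref.~\cite{RB} from sizes $N\le100$, is not the asymptotic law for the
peak in the critical region. Likewise, the variance of the specific heat
per site is $O(1/N)$ and does not approach a positive constant.

Our proofs use a one-dimensional underlying lattice and equal couplings.
They do not cover higher-dimensional lattices or rewired networks. In the
grand canonical ensemble we have not identified the limit of $R_X$. By
analogy with Ref.~\cite{PS}, we expect there a Gaussian temperature shift
of order $N^{-1/2}$.

In summary, whether one small-world network represents its ensemble at
criticality depends on how the links are distributed. With independent
links it does not. With a fixed number of links at each site it does, up
to a relative error of order $N^{-1/2}$, and this error is determined by
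the short cycles through Eqs.~(\ref{W}) and (\ref{limit}).

\end{document}
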